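\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\newtheorem*{thm*}{Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\cqfd}{\hfill$\square$\medskip}

\begin{document}

\title{An energy-capacity inequality and $\cc^0$-rigidity\\ of coisotropic submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
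\maketitle

\begin{abstract}
We give a short proof of Opshtein's theorem that the reduction of a symplectic homeomorphism along a coisotropic submanifold does not squeeze small balls, and therefore preserves area when it is two-dimensional. The original proof rests on a Camel theorem, obtained by filling with holomorphic discs. The only rigidity result that we need for the non-squeezing is the displacement energy of a standard ball.
\end{abstract}

\section{Introduction}

This paper is about the way symplectic homeomorphisms act on the reduction of a coisotropic submanifold. By a symplectic homeomorphism we mean a homeomorphism between symplectic manifolds which is a limit of symplectic embeddings, uniformly on compact sets. This class is stable under restriction and inversion \cite{buop}. Humili\`ere, Leclercq and Seyfaddini proved that if such a map sends a coisotropic submanifold onto a smooth submanifold, then the latter is coisotropic and characteristic leaves go to characteristic leaves \cite{hulese}. The local spaces of leaves are symplectic manifolds, and the map induced between them is called the reduction. Buhovsky and Opshtein conjectured that it has the non-squeezing property \cite{buop}. This is known in the following cases:
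\begin{itemize}
\item for hypersurfaces \cite{buop};
\item for the standard coisotropic subtori of $\T^{2n}$ \cite{hulese2};
\item for trivial foliations with closed, non-positively curved leaves \cite[\S 2]{opshtein}.
\end{itemize}
The main theorem of \cite{opshtein} needs no assumption on the codimension and no global hypothesis. Our purpose is to give a simple proof of it.

\begin{thm}[{\cite[Theorem 2]{opshtein}}]\label{thm:loc}
Let $h$ be a symplectic homeomorphism from a neighbourhood of $B^{2k}(1)\times[-1,1]^l$ in $\C^n=\C^k\times\C^l$ onto an open subset of $\C^n$, such that $h(B^{2k}(1)\times[-1,1]^l)\subset\C^k\times\R^l$. There is a constant $\delta(h)>0$ such that
$$
a<\delta(h)\quad\text{and}\quad h\big(B^{2k}(a)\times[-1,1]^l\big)\subset Z^{2k}(A)\times\R^l\qquad\Longrightarrow\qquad a\leq A.
$$
\end{thm}

We also recover its principal application.

\begin{thm}[{\cite[Theorem 3]{opshtein}}]\label{thm:dim2}
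Let $\Sigma^{n+1}\subset M^{2n}$ be coisotropic, and let $h$ be a symplectic homeomorphism for which $\Sigma'=h(\Sigma)$ is a smooth submanifold. Then $\Sigma'$ is coisotropic, $h$ matches the two characteristic foliations, and the reduction of $h$ preserves area.
\end{thm}

In \cite{opshtein}, these results come from a localized Camel theorem, whose proof requires transversality, compactness and monotonicity estimates for a parametric family of holomorphic discs. We use the following inequality instead, where $\|\phi\|$ is the Hofer energy and $\cg$ is a group of Hamiltonian diffeomorphisms defined below.

\begin{thm}\label{thm:cross}
If $\phi\in\cg(\C^k\times\C^l)$ satisfies
$$
\phi\big(B^{2k}(a)\times\R^l\big)\cap\big(B^{2k}(a)\times i\R^l\big)=\emptyset,
$$
then $\|\phi\|\geq a$.
\end{thm}

For $l=0$ this is Hofer's energy-capacity inequality for the ball. The general case follows by a short induction, based on one observation in the plane: a long thin rectangle of area $2a$ can be given a quarter turn with energy barely more than $a$. Theorem \ref{thm:loc} is then almost immediate. If a small ball were squeezed, the Hamiltonian that displaces the cylinder, pulled back by an approximation of $h$, would contradict theorem \ref{thm:cross}. This argument does not even use that $h$ preserves the leaves.

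Two of the ideas involved are borrowed. Laying a ball of capacity $2a$ over a planar region, so that only fibers of capacity at most $a$ lie over its middle part, is the device of Lalonde and McDuff \cite[\S 2]{lamc}. Pulling back a disjoining Hamiltonian by approximations of $h$ is how Usher \cite{usher} simplified the proof of the theorem of \cite{hulese}. Theorem \ref{thm:cross} itself is a relative of the Lagrangian energy-capacity inequalities of \cite{baco,hulese}, and of Bustillo's non-squeezing theorem for $B^{2k}(a)\times\R^l$ \cite{bustillo}. We use none of these results.

The method also shows that the smallness of $a$ serves only to leave room for a displacement in the reduced space. In the setting of theorem \ref{thm:loc}, let $W=\Int B^{2k}(1)$. By \cite{hulese}, $h(z,x)=(\hat h(z),*)$ on $W\times(-1,1)^l$ for a local homeomorphism $\hat h:W\to\C^k$.

\begin{thm}\label{thm:large}
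Assume that $\hat h$ is injective, and let $a<1$. If a Hamiltonian $F$ with compact support in $\hat h(W)$ displaces $\hat h(B^{2k}(a))$, then $\|F\|\geq a$.
\end{thm}

This does not settle the conjecture, because of the condition on the support of $F$. The Camel theorems of \cite{opshtein} and its result on closed leaves are neither used nor reproved here.

\paragraph{Organization of the paper:} Section \ref{sec:cross} proves theorem \ref{thm:cross}. The proof of theorem \ref{thm:loc} is completed in section \ref{sec:loc}. The last two paragraphs, on theorems \ref{thm:dim2} and \ref{thm:large}, are independent of each other.

\paragraph{Notation:}
\begin{itemize}
\item $B^{2k}(a)=\{z\in\C^k,\ \pi|z|^2\leq a\}$ with $k\geq1$, $D(a)=B^2(a)$ and $Z^{2k}(A)=D(A)\times\C^{k-1}$. Working with open balls and cylinders would give an equivalent theorem \ref{thm:loc}.
\item $C=\C^k\times\R^l\subset\C^n$, and $z_1$ is the first complex coordinate.
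\item $\phi_H$ is the time-one map of a Hamiltonian $H$, and $\|H\|=\int_0^1(\sup H_t-\inf H_t)\,dt$. Signs are such that $\pi|u|^2$ generates the flow $u\mapsto e^{2i\pi t}u$ on $\C$.
\item $\cg(\C^n)$ is the set of maps $\phi_H$ with $H$ and $\nabla H$ bounded, and $\|\phi\|$ is the infimum of $\|H\|$ over such generators of $\phi$. An element of $\cg$ moves points by a bounded distance. Reversing and concatenating isotopies shows that $\cg$ is a group, with $\|\phi^{-1}\|=\|\phi\|$ and $\|\phi\psi\|\leq\|\phi\|+\|\psi\|$. If $\alpha$ is a symplectomorphism with bounded derivative, then $\alpha^{-1}\phi_H\alpha=\phi_{H\circ\alpha}$, so $\|\alpha^{-1}\phi\alpha\|\leq\|\phi\|$.
\end{itemize}

\section{An energy-capacity inequality}\label{sec:cross}

Our source of rigidity is the following classical result \cite{hofer}; see also \cite[Chapter 5]{hoze}. It can be deduced from Gromov's non-squeezing theorem \cite[\S 2]{lamc}.

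\begin{thm*}[Hofer]
If $H$ is a compactly supported Hamiltonian on $\C^k$ and $\phi_H(B^{2k}(a))\cap B^{2k}(a)=\emptyset$, then $\|H\|\geq a$.
\end{thm*}

The statement extends to $\cg(\C^k)$. Indeed, we may replace $H_t$ by $\beta\cdot(H_t-H_t(0))$, where $\beta:\C^k\to[0,1]$ has compact support and equals $1$ near all trajectories issued from the ball. This does not increase $\|H\|$.

\subsection{Preliminaries in the plane}

We use a standard consequence of Moser's argument \cite{moser}.

\begin{fact}\label{fact:moser}
Let $\Omega\subset\C$ be open and diffeomorphic to $\C$. Given two smooth closed discs of the same area in $\Omega$, some area-preserving diffeomorphism with compact support in $\Omega$ takes one to the other.
\end{fact}

\begin{lemma}\label{le:turn}
Let $a,\eps,\eta,K>0$. There are a compactly supported area-preserving diffeomorphism $\alpha$ of $\C$ and $\psi\in\cg(\C)$, with $\|\psi\|<a+\eps$, such that:
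\begin{itemize}
\item[(i)] $|\im\alpha(v)|\leq\eta$ and $|\re\psi(\alpha(v))|\leq\eta$ for all $v\in D(2a)$,
\item[(ii)] $|\alpha(v)|>K$ and $|\psi(\alpha(v))|>K$ for all $v\in D(a)$.
\end{itemize}
\end{lemma}

\noindent{\it Proof:} Take $0<\tau<\min(\eta,K,\eps/4K)$, and let $R=[-L,L]\times[-\tau,\tau]$ have area $2a+\eps$. The part of $R$ where $\re u<-K$ has area $a+\eps/2-2\tau K>a$. Choose in its interior a smooth disc $D_1$ of area $a$, and then a smooth disc $D_2\subset R$ of area $2a$ with $D_1\subset\Int D_2$. Fact \ref{fact:moser}, applied in $\C$ and then in $\Int D_2$, gives $\alpha$ with $\alpha(D(2a))=D_2$ and $\alpha(D(a))=D_1$.

The cross $R\cup iR$ is star-shaped, invariant under multiplication by $i$, and has area less than $4a+2\eps$. It therefore lies in a domain $\{re^{i\vartheta},\ r\leq\rho(\vartheta)\}$ of area $S<4a+2\eps$, with $\rho$ smooth, positive and $\frac\pi2$-periodic. This domain is $\{P\leq S\}$, where
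$$
P(re^{i\vartheta})=\frac{Sr^2}{\rho(\vartheta)^2}.
$$
On $\C\setminus\{0\}$, the Hamiltonian flow of $P$ runs along the level curves with angular speed $\frac1r\partial_rP=2S/\rho^2$. The time needed for $\vartheta$ to increase by $\frac\pi2$ is thus
$$
\frac1S\int_0^{\pi/2}\frac{\rho(\vartheta)^2}2\,d\vartheta=\frac14 .
$$
Since $P(iu)=P(u)$, the time-$\frac14$ map of $P$ is the multiplication by $i$.

Pick $s\in(0,S)$ with $\{P\leq s\}\subset\{|u|\leq\tau\}$. Let $\chi$ be a smooth non-decreasing function, constant near $0$ and zero near $+\infty$, with slope $\frac14$ on $[s,S]$ and total variation less than $a+\eps$. Put $\psi=\phi_{\chi\circ P}$. This map is the multiplication by $i$ on $\{s\leq P\leq S\}$, and it preserves $\{P\leq s\}\subset iR$. Hence $\psi(R)\subset iR$ and $\psi(D_1)=iD_1$, which gives (i) and (ii).\cqfd

The second lemma is the usual way of displacing a disc. It is needed only in section \ref{sec:rig}.

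\begin{lemma}\label{le:disp}
Let $\Delta\subset\C$ be a closed topological disc containing $0$, with $\area(\Delta)<a$. There is a smooth function $F:\C\to[0,a)$, with compact support in $\Omega=\{|u|<2\diam\Delta\}$, such that $\phi_F(\Delta)\cap\Delta=\emptyset$.
\end{lemma}

\noindent{\it Proof:} Choose $b$ with $\area(\Delta)<b<\min(a,\frac12\area(\Omega))$. The Riemann map of the exterior of $\Delta$ shows that $\Delta$ lies in a smooth disc $\Delta'\subset\Omega$ of area less than $b$. After a conjugation given by fact \ref{fact:moser}, we may assume that $\Delta'$ lies in the open upper half of $D(2b)\subset\Omega$. The function $b-\frac\pi2|u|^2$ generates a half turn. Take for $F$ its positive part, smoothed near $\partial D(2b)$.\cqfd

\subsection{Proof of theorem \ref{thm:cross}}

We argue by induction on $l$, for all $k$ and $a$ at once. The case $l=0$ is Hofer's theorem. Let $l\geq1$, write points as $(z,u,w)\in\C^k\times\C\times\C^{l-1}$, and put $K=2+\sup_p|\phi(p)-p|$. For $\eta\in[0,1]$, consider the system
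\begin{equation}\label{eq:sys}
\phi(z,u,w)=(z',u',w'),\qquad |\im u|\leq\eta,\quad|\re u'|\leq\eta,\quad w\in\R^{l-1},\quad w'\in i\R^{l-1}.
\end{equation}
Since $|u-u'|$ and $|w-w'|$ are at most $K-2$, every solution satisfies
\begin{equation}\label{eq:bound}
|u|,\ |u'|,\ |w|,\ |w'|\leq K.
\end{equation}
So the solutions with $z,z'\in B^{2k}(a)$ form a compact set, which decreases with $\eta$. By assumption this set is empty for $\eta=0$. It is therefore empty for some $\eta>0$, which we fix.

Given $\eps>0$, take $\alpha$ and $\psi$ from lemma \ref{le:turn}, let them act on the variable $u$, and put
$$
\tilde\phi=\alpha^{-1}\circ\psi^{-1}\circ\phi\circ\alpha\in\cg(\C^{k+1}\times\C^{l-1}),\qquad\text{so that}\quad\|\tilde\phi\|\leq\|\phi\|+a+\eps.
$$
We claim that $\tilde\phi\big(B^{2k+2}(2a)\times\R^{l-1}\big)$ is disjoint from $B^{2k+2}(2a)\times i\R^{l-1}$. Suppose that $\tilde\phi(z,v,w)=(z',v',w')$, with $(z,v),(z',v')\in B^{2k+2}(2a)$, $w\in\R^{l-1}$ and $w'\in i\R^{l-1}$. By (i), setting $u=\alpha(v)$ and $u'=\psi(\alpha(v'))$ gives a solution of \eqref{eq:sys}. By \eqref{eq:bound} and (ii), neither $v$ nor $v'$ lies in $D(a)$. Hence $\pi|z|^2\leq2a-\pi|v|^2<a$, and likewise $\pi|z'|^2<a$. This contradicts the choice of $\eta$.

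The induction hypothesis now gives $2a\leq\|\phi\|+a+\eps$, and $\eps$ is arbitrary.\cqfd

\section{Coisotropic $\cc^0$-rigidity}\label{sec:rig}

\subsection{Proof of theorem \ref{thm:loc}}\label{sec:loc}

It costs nothing to allow cylinders over small discs of any shape, and this will be useful for theorem \ref{thm:dim2}.

\begin{prop}\label{prop:loc}
Let $Q\subset\C^n$ be a closed ball centered at $0$, and let $h$ be a symplectic homeomorphism defined near $Q$, with values in $\C^n$, such that $h(Q\cap C)\subset C$. There is $\delta>0$ with the following property. If $a<\delta$, and if $\Delta\subset\C$ is a closed topological disc of diameter less than $\delta$ such that
$$
z_1\circ h\,\big(Q\cap(B^{2k}(a)\times\R^l)\big)\subset\Delta,
$$
then $\area(\Delta)\geq a$.
\end{prop}

Theorem \ref{thm:loc} follows, with $Q$ a small ball and $\delta(h)=\min(\delta,\pi\delta^2/4)$. Indeed, if $A<a<\delta(h)$, then $\Delta=D(A)$ has diameter less than $\delta$ and area less than $a$.

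\medskip
\noindent{\it Proof:} After a translation along $C$, we may assume that $h(0)=0$. Suppose that there are counterexamples $(a_j,\Delta_j)$, with $a_j\to0$, $\diam\Delta_j\to0$ and $\area(\Delta_j)<a_j$. Notice that $0\in\Delta_j$. We may assume that $B^{2k}(a_j)\times\{0\}\subset Q$ for all $j$.

\medskip
\noindent\underline{Step 1: displacing in the target.} Lemma \ref{le:disp} gives functions $F_j:\C\to[0,a_j)$ that displace $\Delta_j$, supported in discs $\Omega_j$ that shrink to $0$. Fix a smooth function $\beta:\C^n\to[0,1]$ with compact support in $h(\Int Q)$ and equal to $1$ near $0$. Let $g_j^t$ be the flow of
$$
G_j=\beta\cdot F_j(z_1).
$$
Along a non-constant trajectory, $z_1$ stays in $\Omega_j$, and the other coordinates move with speed at most $a_j\sup|\nabla\beta|$. So $g_j^t$ tends to the identity, uniformly on $[0,1]\times\C^n$.

\medskip
\noindent\underline{Step 2: pulling back.} Fix $j$, and let $f$ be a symplectic embedding so close to $h$ on $Q$ that $f(\partial Q)$ misses $\supp\beta$. Then $G_j\circ f$, extended by zero outside $Q$, is a smooth Hamiltonian supported in $\Int Q$. Its time-one map $\theta$ satisfies
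$$
\|\theta\|\leq\max F_j<a_j,\qquad f\circ\theta=g_j^1\circ f\quad\text{on }Q.
$$
By theorem \ref{thm:cross}, there is $p\in B^{2k}(a_j)\times\R^l$ with $q=\theta(p)\in B^{2k}(a_j)\times i\R^l$. Both points lie in $Q$: otherwise $p=q$, and this point would belong to $B^{2k}(a_j)\times\{0\}\subset Q$. Letting $f$ tend to $h$ and extracting a subsequence, we obtain
$$
p_j\in Q\cap\big(B^{2k}(a_j)\times\R^l\big),\qquad q_j\in Q\cap\big(B^{2k}(a_j)\times i\R^l\big),\qquad g_j^1(h(p_j))=h(q_j).
$$

\noindent\underline{Step 3: the contradiction.} By step 1, any accumulation point $(p,q)$ of $(p_j,q_j)$ satisfies $h(p)=h(q)$. Hence $p=q$, and this point lies in both $\{0\}\times\R^l$ and $\{0\}\times i\R^l$. So $p_j$ and $q_j$ tend to $0$.

For large $j$, the trajectory $g_j^t(h(p_j))$ thus stays in the neighbourhood of $0$ where $\beta=1$. There, the flow only changes the coordinate $z_1$, by the flow of $F_j$. Since $h(p_j)\in C$ and $z_1(h(p_j))\in\Delta_j$, we get
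$$
h(q_j)\in C\qquad\text{and}\qquad z_1(h(q_j))\notin\Delta_j.
$$
By invariance of domain, $h(Q\cap C)$ is a neighbourhood of $0$ in $C$, so it contains $h(q_j)$ for large $j$. As $h$ is injective, $q_j\in C$. But then $q_j\in Q\cap(B^{2k}(a_j)\times\R^l)$, which forces $z_1(h(q_j))\in\Delta_j$. This is a contradiction.\cqfd

\subsection{Proof of theorem \ref{thm:dim2}}

The first two assertions are the theorem of \cite{hulese} recalled in the introduction. The third one is local, so we may use Darboux charts in which $\Sigma$ and $\Sigma'$ are open subsets of $C=\C\times\R^{n-1}$, with $h(0)=0$. Both $h$ and $h^{-1}$ preserve the leaves. Near the origin we therefore have $h(z,x)=(\hat h(z),*)$, where $\hat h$ is a homeomorphism between neighbourhoods of $0$ in $\C$.

Apply proposition \ref{prop:loc} at a point $(z,0)$, with $\Delta=\hat h(D)$. It shows that $\area(\hat h(D))\geq\area(D)$ for all sufficiently small closed round discs $D$ centered at $z$. By Vitali's covering theorem, any open set $V$ near $0$ contains countably many disjoint discs of this kind which cover it up to a null set. Hence $\area(\hat h(V))\geq\area(V)$. The same argument for $h^{-1}$ gives the opposite inequality.\cqfd

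\subsection{Proof of theorem \ref{thm:large}}

The flow of $F$ is no longer small. We cut it into short pieces and give each piece its own copy of $\C^l$, much as in the broken geodesics method \cite{chaperon}.

Suppose that $\|F\|<a$. The set $T=B^{2k}(a)\cup\hat h^{-1}(\supp F)$ is compact in $W$, and $\hat h(T)$ is invariant under the flow of $F$. Choose a compact neighbourhood $Q$ of $T\times\{0\}$, inside $W\times\C^l$ and the domain of $h$, with $Q\cap C\subset W\times(-1,1)^l$. Let $\beta:\C^n\to[0,1]$ have compact support in $h(\Int Q)$ and equal $1$ near $h(T\times\{0\})$. Put $G_t=\beta\cdot F_t(z)$, so that $\|G\|\leq\|F\|$. Divide $[0,1]$ into $N$ equal intervals, and call $g_j$ and $\hat g_j$ the maps generated by $G$ and $F$ over the $j$-th one.

For $N$ large, the following holds for all $j$, $z\in T$ and $x,y\in\R^l$:
\begin{equation}\label{eq:step}
(z,x),(z',iy)\in Q,\quad g_j(h(z,x))=h(z',iy)\quad\Longrightarrow\quad\hat h(z')=\hat g_j(\hat h(z)).
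\end{equation}
Indeed, the trajectories defining $g_j$ have length $O(1/N)$, and $h^{-1}$ is uniformly continuous on $h(Q)$. So the two points are uniformly close to each other, hence to $T\times\{0\}$, and the trajectory of $h(z,x)$ stays where $\beta=1$. Thus $h(z',iy)$ lies in $C$ and has first component $\hat g_j(\hat h(z))$. Invariance of domain gives $y=0$, as in step 3, and \eqref{eq:step} follows. Notice that $z'\in T$ in this situation. We now fix $N$.

Let $f$ approximate $h$ on $Q$. As in step 2, $G_t\circ f$ extends by zero outside $Q$, and generates over the $j$-th interval a map $\theta_j$ with $f\circ\theta_j=g_j\circ f$ on $Q$. Let $\theta_j$ act on $\C^k\times(\C^l)^N$ through $\C^k$ and the $j$-th copy of $\C^l$. The composition $\theta_N\circ\dots\circ\theta_1$ has energy at most $\|G\|<a$. Theorem \ref{thm:cross}, with $lN$ in place of $l$, provides $\zeta_0,\dots,\zeta_N\in\C^k$ and $x_j,y_j\in\R^l$ such that
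$$
\zeta_0,\zeta_N\in B^{2k}(a),\qquad\theta_j(\zeta_{j-1},x_j)=(\zeta_j,iy_j)\quad\text{for }j=1,\dots,N.
$$
Let $f$ tend to $h$, extracting subsequences as needed. First, $\zeta_0$ converges to a point of $T$. If $\zeta_{j-1}$ does so, then $(\zeta_{j-1},0)\in Q$ eventually, so $(\zeta_{j-1},x_j)$ and $(\zeta_j,iy_j)$ lie in $Q$, as in step 2. Their limits satisfy the hypothesis of \eqref{eq:step}, and in particular $\zeta_j$ converges to a point of $T$. By induction, the limits satisfy $\hat h(\zeta_N)=\phi_F(\hat h(\zeta_0))$ with $\zeta_0,\zeta_N\in B^{2k}(a)$. So $F$ does not displace $\hat h(B^{2k}(a))$, a contradiction.\cqfd

\end{document}
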